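\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Seq}{\mathrm{seq}^{1\text{-}1}}
\newcommand{\seq}{\mathrm{seq}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\eop}{\quad\rule{2mm}{2mm}}
\newcommand{\sect}[2]{\bigskip\bigskip{\large\bf Section #1: }{\em #2}\par\medskip}

\begin{document}

\begin{center}
{\large\bf Divisibility and Algebraic Independence of\\
Power Sets and Sets of Sequences without Repetition}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We work in ZF. For an infinite set $A$, let $\Seq(A)$ be the set of its finite
sequences without repetition. Halbeisen and Shelah proved that
$|\Seq(A)|\neq|\Pow(A)|$. Halbeisen obtained $|\Seq(A)|\neq|a^A|$ for most
integers $a$, and for all $a$ under a number-theoretic conjecture. We prove,
without any conjecture, that for $a\geq2$ the cardinal $|a^A|$ does not even
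divide $|\Seq(A)|$, nor any non-zero polynomial in $|A|$ and $|\Seq(A)|$.
Moreover, $|A|$, $|\Seq(A)|$ and $|a^A|$ are algebraically independent if and
only if $\Pow(A)$ is Dedekind finite. Finally, no polynomial in $|A|$ and
$|\Seq(A)|$ equals a polynomial in $|A|,|2^A|,|3^A|,\ldots$ in which at least
one of the exponentials occurs.
\end{abstract}

\sect{0}{Introduction, Notation and Known Theorems}

{\em Introduction:} Under the Axiom of Choice, an infinite set $A$ has fewer
finite sequences without repetition than subsets. In ZF either of the two
cardinals may be the larger one, and they may be incomparable ([HS1], [HS2]).
But they are never equal ([HS1], Theorem 4). The proof depends on the way in
which powers of $2$ divide the numbers $n^\star=|\Seq(n)|$.

The closest later result is due to Halbeisen [Ha]. He showed that
$|\Seq(A)|\neq|a^A|$ for most integers $a$, and that a conjecture on the numbers
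$n^\star$ would give this for every $a$. We prove the inequality for every $a$
as a special case of the following three results, which hold in ZF for every
infinite set $A$ and every $a\geq2$.
\begin{enumerate}
\item[1)] $a^A$ divides no non-zero polynomial in $A$ and $\Seq(A)$ (Theorem 2).
\item[2)] If $\Pow(A)$ is Dedekind finite, then $A$, $\Seq(A)$ and $a^A$ satisfy
no non-trivial polynomial equation (Theorem 3). If moreover the finite subsets
of $A$ can be coded by finite sequences, this holds for
$A,\Seq(A),2^A,3^A,5^A,\ldots$ together (Theorem 4).
\item[3)] No polynomial in $A$ and $\Seq(A)$ has the cardinality of a polynomial
in $A,2^A,3^A,\ldots$ in which an exponential occurs (Theorem 5).
\end{enumerate}
In all three, the exponent $A$ may be replaced by any set $B$ with
$|\Pow(A)|\leq|\Pow(B)|$.

The rest of this section fixes the notation and lists the theorems we quote.
Section 1 gives a model in which the hypotheses of 2) hold. In section 2 we turn
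equations between cardinals into equations between natural numbers by counting
definable objects. The last two sections contain the results provable in ZF.

The idea of comparing $n^\star$ with the number of unions of finitely many
equivalence classes comes from [HS1]. The finiteness of the number of types in
section 2 is a form of the known link between Dedekind finite power sets and
$\aleph_0$-categoricity (see [WT], [Tr]). The main new steps are Lemmas 4 and 8.
They show that, when there are few types, the sizes of the definably closed
subsets of $A$ cannot be very sparse. Comparatively weak information on the
numbers $n^\star$ is then enough. We do not prove the number-theoretic
conjecture of [Ha].

{\em Sets related to $A$:} $\Pow(A)$ is the power set of $A$, $\fin(A)$ the set
of finite subsets, $\seq(A)$ the set of all finite sequences, and $a^A$ the set
of functions from $A$ to $a=\{0,\ldots,a-1\}$. For $n\geq1$ we have
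\[
n^\star=\sum_{i=0}^n\frac{n!}{i!}\qquad\text{and}\qquad 0<e\cdot n!-n^\star<1 .
\]

{\em Relations between sets:} We write $X\preccurlyeq Y$ if there is an
injection from $X$ into $Y$, and $X\approx Y$ if there is a bijection. $X$ is
{\em Dedekind finite} if $\omega\not\preccurlyeq X$. We say that $X$
{\em divides} $Y$ if $Y\approx X\times Z$ for some set $Z$.

{\em Polynomials:} $\omega[x_1,\ldots,x_l]$ is the set of polynomials with
natural coefficients. They are evaluated at sets by forming disjoint unions and
products. Sets $X_1,\ldots,X_l$ are {\em algebraically independent} if
$f(X_1,\ldots,X_l)\not\approx g(X_1,\ldots,X_l)$ for any two distinct
$f,g\in\omega[x_1,\ldots,x_l]$. An infinite list of sets is algebraically
independent if each finite part of it is.

The following theorems are provable in ZF.

{\bf Theorem of Halbeisen and Shelah:} If $\omega\preccurlyeq A$, then
$\Pow(A)\not\preccurlyeq\seq(A)$.\\
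{\em Proof:} See the beginning of the proof of Theorem 5 in [HS1].\eop

{\bf Corollary 1:} Let $A$ be infinite, $f\in\omega[x,y]$ and
$\Pow(A)\preccurlyeq f(A,\Seq(A))$. Then $f(A,\Seq(A))$ is Dedekind finite and
$\fin(A)\preccurlyeq\seq(A)$.

{\em Proof:} Take $u\neq v$ in $A$. A pair $(s,s')$ of sequences can be coded by
one sequence: write $u$ as many times as the length of $s$, then $v$, then $s$
and $s'$. Hence sums and products of sets which inject into $\seq(A)$ again
inject into $\seq(A)$. Thus
\[
\fin(A)\subseteq\Pow(A)\preccurlyeq f(A,\Seq(A))\preccurlyeq\seq(A),
\]
and $A$ is Dedekind finite by the theorem above. So is $\Seq(A)$, because an
$\omega$-sequence of distinct members of $\Seq(A)$ would enumerate infinitely
many elements of $A$. Finite sums and products preserve Dedekind
finiteness.\eop

{\bf Ordinal Definability Theorem:} There is a definable class function
$\Theta_0$ such that, for all sets $x$ and $y$, $x$ is definable from the
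parameter $y$ and finitely many ordinals {\em iff} $x=\Theta_0(y,\alpha)$ for
some ordinal $\alpha$.\\
{\em Proof:} See [MS], or [Je1] chapter 13.\eop

{\bf Sylow Tower Theorem:} In a non-trivial finite group of squarefree order,
the Sylow subgroup for the largest prime divisor is normal.\\
{\em Proof:} Apply [Ro] 10.1.9 repeatedly.\eop

{\bf Weierstrass Preparation Theorem:} Let $G(u)$ be a non-zero power series
over the $p$-adic integers $\mathbb Z_p$ whose coefficients tend to $0$. Then
there is a non-zero polynomial $W\in\mathbb Q_p[u]$ such that
$|G(u)|_p=|W(u)|_p$ for all $u\in\mathbb Z_p$.\\
{\em Proof:} See [Go].\eop

\sect{1}{A consistency result}

If $\Pow(B)$ is Dedekind infinite and $a\geq2$, then $a^B+1\approx a^B$. So
algebraic independence can occur only when $\Pow(B)$ is Dedekind finite. Also,
the theorems about $\Seq(A)$ and $a^B$ need some hypothesis linking $A$ to $B$,
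since in ZFC we have $\Seq(\Pow(B))\approx\Pow(B)$ for infinite $B$.

The next theorem is a small addition to [HS1], Theorem 1.

{\bf Theorem 1:} If ZF is consistent, then so is ZF together with the existence
of an infinite set $A$ such that
\[
\Pow(A)\preccurlyeq\Seq(A)\qquad\text{and}\qquad\Pow(A)\approx2\times\fin(A)^2 .
\]
{\em Proof:} Let $A$ be the set of atoms of the ordered Mostowski model. It is
densely ordered without endpoints, and its subsets in the model are the finite
unions of points and open intervals with ends in $A\cup\{\pm\infty\}$. The
injection is constructed in [HS1], section 1.

For $X\subseteq A$, let $\varepsilon\in2$ record whether $X$ is unbounded below.
Let $L$ be the set of atoms $x$ such that membership in $X$ at $x$ differs from
membership immediately to the left of $x$. Define $R$ in the same way on the
right. Any triple $(\varepsilon,L,R)\in2\times\fin(A)^2$ comes from exactly one
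$X$, which is found by passing through $L\cup R$ from left to right. This
bijection is defined from the order, so it belongs to the model. The Jech-Sochor
Embedding Theorem ([Je2] chapter 6) transfers both statements to ZF.\eop

By Corollary 1, such a set satisfies the hypotheses of Theorems 3 and 4 with
$B=A$. It also shows that $\fin(A)$ cannot be added to the independent sets in
these theorems.

\sect{2}{Definable objects when $\Pow(A)$ is Dedekind finite}

In this section, and in Lemmas 4, 6, 7 and 8, $A$ is an infinite set such that
$\Pow(A)$ is Dedekind finite. We fix a set $\pi$ from which $A$ is ordinal
definable. In the applications, $\pi$ is a finite tuple consisting of the sets
and maps under discussion.

Put $\Theta(t,\alpha):=\Theta_0((\pi,t),\alpha)$. We call $x$ {\em definable
from $t$} if $x=\Theta(t,\alpha)$ for some ordinal $\alpha$, and
{\em definable} if it is definable from $\emptyset$. Here $t$ is an arbitrary
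set, used as a single parameter; its elements need not be definable from it.
Definability is transitive, and a finite sequence is definable from $t$
{\em iff} its entries are.

For a definable set $X$, the elements of $X$ which are definable from $t$ form a
well-orderable set. If $X$ is Dedekind finite, this set is finite, and we denote
its size by $\#_tX$. Put
\[
D(t):=\{x\in A: x\text{ is definable from }t\},\qquad n(t):=|D(t)| .
\]
Suppose that $B$ is definable and $\Pow(B)$ is Dedekind finite. Then the subsets
of $B$ definable from $t$ form a finite Boolean algebra. Its atoms are the
{\em $t$-cells} of $B$, and $k_B(t)$ is their number. We write $k(t)$ for
$k_A(t)$, and $\acl(t)$ for the union of the finite $t$-cells of $A$.

{\bf Lemma 1:} Let $B$ be definable, let $\Pow(B)$ be Dedekind finite, and
suppose there is a definable injection from $\Pow(A)$ into $\Pow(B)$. For every
$t$, the function $\#_t$ respects sums, products and definable bijections.
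Moreover,
\[
\#_t\Seq(A)=n(t)^\star,\qquad \#_t\,a^B=a^{k_B(t)},\qquad
n(t)\leq k(t)\leq k_B(t).
\]
{\em Proof:} If $h$ is a definable injection, then $x$ is definable from $t$
{\em iff} $h(x)$ is. Together with the remark on finite sequences, this gives
the first assertion and the first equation. A function from $B$ to $a$ is
definable from $t$ {\em iff} it is constant on each $t$-cell, which gives the
second equation. For $x\in D(t)$ the set $\{x\}$ is a $t$-cell, so
$n(t)\leq k(t)$. Finally, the injection gives $2^{k(t)}\leq2^{k_B(t)}$.\eop

{\bf Remark:} Let $n_0<\omega$. If we add a sequence of $n_0$ distinct elements
of $A$ to $\pi$, then $n(t)\geq n_0$ for all $t$. Any relation between $n(t)$,
$k(t)$ and $k_B(t)$ which held for all $t$ still holds for all $t$.

Sequences $s,s'\in A^m$ have the same {\em type}, written $s\equiv s'$, if they
belong to the same definable subsets of $A^m$. They then satisfy the same
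formulas with $\pi$ and ordinals as parameters. In particular, $n(s)$, $k(s)$
and $|\acl(s)|$ depend only on the type of $s$.

{\bf Lemma 2:} For $s\in A^m$, the sequences $(s',z)$ with $s'\equiv s$ and
$z\in A$ have at most $k(s)$ types. Hence for each $m$ there is a
$\beta(m)<\omega$ which bounds $n(s)$, $k(s)$ and $|\acl(s)|$ for all $s$ of
length at most $m$.

{\em Proof:} Let $(s_1,z_1),\ldots,(s_l,z_l)$ have distinct types, with
$s_i\equiv s$. There are pairwise disjoint definable sets
$R_i\subseteq A^{m+1}$ with $(s_i,z_i)\in R_i$. The sets $\{z:(s,z)\in R_i\}$
are pairwise disjoint and definable from $s$. They are non-empty because
$s\equiv s_i$. So $l\leq k(s)$. By induction, each $A^m$ has only finitely many
types, and the bound $\beta(m)$ exists.\eop

We call $Y\subseteq A$ {\em closed} if $Y=D(t)$ for some $t$. Closed sets are
finite, and there are arbitrarily large ones. If $Y$ is closed and
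$s\in\seq(Y)$, then $D(s)\subseteq Y$, with equality when $s$ enumerates $Y$.

An {\em automorphism} of $Y$ is a permutation $g$ of $Y$ such that
$g\circ u\equiv u$ for all $u\in\seq(Y)$. The automorphisms form a group, and
$Y$ is {\em rigid} if this group is trivial. Fixed points count as cycles of a
permutation.

{\bf Lemma 3:} Let $Y$ be closed.
\begin{enumerate}
\item[(a)] If $s,s'\in\seq(Y)$, $s\equiv s'$ and $D(s)=Y$, then $s'=g\circ s$
for some automorphism $g$ of $Y$.
\item[(b)] If an automorphism $g\neq1$ of $Y$ has $l$ cycles, then there is a
$t$ with $D(t)\subsetneq Y$ and $k(t)\geq l$.
\item[(c)] If each element of $Y$ is definable from the set $Y$, then $Y$ is
rigid.
\end{enumerate}
{\em Proof:} Let $N:=|Y|$.

(a) Write $Y=\{\Theta(s,\alpha_i):i<N\}$ and put
$g(\Theta(s,\alpha_i)):=\Theta(s',\alpha_i)$. Since $s\equiv s'$, these values
are $N$ distinct elements of $A$, and they lie in $D(s')\subseteq Y$. So $g$ is
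a permutation of $Y$. For definable $R$, the statement
\[
\langle\Theta(s,\alpha_{i_1}),\ldots,\Theta(s,\alpha_{i_j})\rangle\in R
\]
passes from $s$ to $s'$, and so does the statement $s(j)=\Theta(s,\alpha_i)$.
Thus $g$ is an automorphism and $g\circ s=s'$.

(b) Let $s\in A^N$ enumerate $Y$, and let $\sigma$ be the permutation of $N$
with $g\circ s=s\circ\sigma$. For $u\in A^N$ put
$T(u):=\{u\circ\sigma^i:i<\omega\}$. The function $T$ is definable, and
$t:=T(s)=T(g\circ s)$. As $t$ is definable from $s$, we have $D(t)\subseteq Y$.
If $s(j)=\Theta(T(s),\alpha)$, then $g\circ s\equiv s$ gives
\[
g(s(j))=\Theta(T(g\circ s),\alpha)=s(j).
\]
So $g$ fixes $D(t)$ pointwise, and $D(t)\neq Y$. The cycle through $s(j)$ is
$\{u(j):u\in t\}$, which is definable from $t$. Hence $k(t)\geq l$.

(c) The computation in (b), with $T(u):=\mathrm{range}(u)$, shows that every
automorphism fixes $D(Y)$ pointwise.\eop

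\sect{3}{${\rm ZF}\vdash(a^A$ does not divide $\Seq(A))$ for any infinite set $A$}

We first show that every large closed set has a proper closed subset over which
there are many cells.

{\bf Lemma 4:} If $Y$ is closed and $N:=|Y|>\beta(2)$, then there is a $t$ with
$D(t)\subsetneq Y$ and $k(t)\geq N^{1/3}$.

{\em Proof:} Let $\Gamma$ be the group of automorphisms of $Y$. By Lemma 3(b) we
may assume that each $g\neq1$ in $\Gamma$ has fewer than $N^{1/3}$ cycles. Such
a $g$ has order greater than $N^{2/3}$. So all primes dividing $|\Gamma|$ exceed
$N^{2/3}$.

{\bf Fact:} There are $x_0,x_1\in Y$ such that only the identity of $\Gamma$
fixes both.

We may assume that $\Gamma$ is non-trivial. Let $q$ be a prime dividing
$|\Gamma|$, and let $Q$ be a Sylow $q$-subgroup. Since $q^2>N$, the orbits of
$Q$ have size $1$ or $q$. Take an orbit $O$ of size $q$. As $q>N^{1/3}$, only
the identity of $\Gamma$ fixes $O$ pointwise. So $Q$ embeds in the symmetric
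group on $q$ points, and $|Q|=q$. Thus $|\Gamma|$ is squarefree.

Now let $q$ be the largest prime dividing $|\Gamma|$, so that $Q$ is normal.
Then $\Gamma$ permutes the orbits of $Q$. There are fewer than $N^{1/3}$ of
them, while all prime divisors of $|\Gamma|$ are larger. So this action is
trivial, and $O$ is invariant under $\Gamma$. Let $h$ generate $Q$, take
$x_0\in O$ and put $x_1:=h(x_0)$. If $g$ fixes $x_0$ and $x_1$, then
$ghg^{-1}\in Q$ maps $x_0$ to $x_1$, and therefore equals $h$. So $g$ fixes $O$
pointwise, and $g=1$. This proves the Fact.

The closed set $D(\langle x_0,x_1\rangle)\subseteq Y$ has at most $\beta(2)<N$
elements. So there is a maximal closed set $W$ with
$\{x_0,x_1\}\subseteq W\subsetneq Y$. Let $w$ enumerate $W$. Each element of $W$
forms a $w$-cell by itself. Suppose that $z,z'\in Y\setminus W$ lie in the same
$w$-cell. Then $(w,z)\equiv(w,z')$, and $D((w,z))=Y$ by maximality. Lemma 3(a)
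gives an automorphism which fixes $W$ pointwise and maps $z$ to $z'$. By the
Fact, $z=z'$. Hence $k(w)\geq N$, and $t:=w$ is as required.\eop

The next lemma is arithmetical. It uses the $p$-adic local analyticity of
$n\mapsto n^\star$, which is known (see [OR]); we include the short argument.

{\bf Lemma 5:} Let $p$ be a prime and $0\neq G\in\mathbb Z[x,y]$. There is an
$r<\omega$ with the following property. For each $c\geq1$ and all sufficiently
large $H$, at most $r$ integers $n\in[H,H^c]$ satisfy $p^n\mid G(n,n^\star)$.

{\em Proof:} For $i<p$ put
\[
E_i(u):=\sum_{j\geq0}(i+pu)(i+pu-1)\cdots(i+pu-j+1).
\]
The $j$th term has degree $j$, and at least $\lfloor j/p\rfloor$ of its factors
lie in $p\mathbb Z[u]$. So $E_i$ is a power series over $\mathbb Z_p$ whose
coefficients tend to $0$. The same holds for $G_i(u):=G(i+pu,E_i(u))$.

If $u<\omega$ and $n=i+pu$, then $E_i(u)=n^\star$ and $G_i(u)=G(n,n^\star)$.
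This is non-zero for large $n$, because $n^\star$ outgrows every power of $n$.
Hence $G_i\neq0$, and there is a non-zero polynomial $W_i$ with
$|G_i(u)|_p=|W_i(u)|_p$ on $\mathbb Z_p$.

Split the $W_i$ into linear factors in a finite extension of $\mathbb Q_p$. Let
$\xi_1,\ldots,\xi_r$ be the numbers $i+p\zeta$, where $i<p$ and $\zeta$ is a
root of $W_i$. Let $d\geq1$ bound the degrees of the $W_i$. There is a constant
$c_0$ such that each large $n$ with $p^n\mid G(n,n^\star)$ satisfies
\[
|n-\xi_l|_p\leq c_0\,p^{-n/d}\qquad\text{for some }l .
\]
If two integers $n<n'$ in $[H,H^c]$ satisfy this with the same $l$, then
\[
H^{-c}\leq|n'-n|_p\leq c_0\,p^{-H/d},
\]
which is false for large $H$.\eop

{\bf Lemma 6:} Let $B$ be as in Lemma 1, let $a\geq2$, and let
$0\neq G\in\mathbb Z[x,y]$. Then there is a $t$ such that $a^{k_B(t)}$ does not
divide $G(n(t),n(t)^\star)$.

{\em Proof:} Suppose that the divisibility holds for all $t$. For all large $n$
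we have $0<|G(n,n^\star)|\leq2^{n^2}$. By the Remark we may assume that this
holds for every $n=n(t)$. Let $p$ be a prime factor of $a$. Since
$n(t)\leq k(t)\leq k_B(t)$, we get
\[
k(t)\leq n(t)^2\qquad\text{and}\qquad p^{n(t)}\mid G(n(t),n(t)^\star)
\qquad\text{for all }t .
\]
By the inequality and Lemma 4, every large closed set $Y$ has a proper closed
subset of size at least $|Y|^{1/6}$.

Take $r$ from Lemma 5. Starting from a sufficiently large closed set, of size
$N$, pass $r$ times to such a subset. This gives $r+1$ distinct values $n(t)$ in
the interval $[H,H^c]$, where $c=6^r$ and $H=N^{1/c}$. For large $N$ this
contradicts Lemma 5.\eop

{\bf Theorem 2:} (ZF) Let $A$ be infinite, $\Pow(A)\preccurlyeq\Pow(B)$,
$a\geq2$ and $0\neq f\in\omega[x,y]$. Then $a^B$ does not divide $f(A,\Seq(A))$.

{\em Proof:} Suppose that $f(A,\Seq(A))\approx a^B\times X$. The left side is
non-empty, so $X\neq\emptyset$. Hence $X$ and $a^B$ both inject into
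$f(A,\Seq(A))$, and $\Pow(A)\preccurlyeq\Pow(B)\preccurlyeq a^B$. By
Corollary 1, all these sets are Dedekind finite.

Let $\pi$ consist of $A$, $B$, $X$, the bijection, and an injection from
$\Pow(A)$ into $\Pow(B)$. By Lemma 1,
\[
f(n(t),n(t)^\star)=a^{k_B(t)}\cdot\#_tX\qquad\text{for all }t .
\]
This contradicts Lemma 6.\eop

{\bf Corollary 2:} (ZF) Let $A$ be infinite.
\begin{enumerate}
\item[(i)] $\Seq(A)\not\approx a^A$ for every positive integer $a$.
\item[(ii)] If $\Pow(A)\preccurlyeq\Seq(A)$, then $\Seq(A)\not\approx\Pow(B)$
for every set $B$.
\end{enumerate}
{\em Proof:} The case $a=1$ is trivial. For the rest, apply Theorem 2 with
$f=y$. In (ii), a bijection would give $\Pow(A)\preccurlyeq\Pow(B)$.\eop

{\bf Theorem 3:} (ZF) Let $A$ be infinite, $\Pow(A)\preccurlyeq\Pow(B)$ and
$a\geq2$. Then $A$, $\Seq(A)$ and $a^B$ are algebraically independent {\em iff}
$\Pow(B)$ is Dedekind finite.

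{\em Proof:} Necessity was noted in section 1. Let $\Pow(B)$ be Dedekind finite,
and suppose that
\[
f(A,\Seq(A),a^B)\approx g(A,\Seq(A),a^B)
\]
for distinct $f,g\in\omega[x,y,z]$. Write $f-g=z^jF$, where
$F\in\mathbb Z[x,y,z]$ and $G(x,y):=F(x,y,0)$ is non-zero. Put $A$, $B$, the
bijection and an injection from $\Pow(A)$ into $\Pow(B)$ into $\pi$. Lemma 1
gives $F(n(t),n(t)^\star,a^{k_B(t)})=0$ for all $t$. So $a^{k_B(t)}$ always
divides $G(n(t),n(t)^\star)$, contrary to Lemma 6.\eop

\sect{4}{$\Seq(A)$ and the sets $2^A,3^A,5^A,\ldots$ taken together}

The method of section 3 does not apply to an equation such as
$\Seq(A)\approx2^A+3^A$, since $n^\star=2^k+3^k$ forces no high power of a fixed
prime to divide $n^\star$. We therefore replace Lemma 4 by an argument which
needs much less sparseness.

Call $S\subseteq\omega$ {\em lacunary} if there is an $r$ such that every
interval $[H,2H]$ contains at most $r$ elements of $S$.

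{\bf Lemma 7:} If there is a definable injection $J:\fin(A)\to\seq(A)$, then
there are arbitrarily large rigid closed sets.

{\em Proof:} Let $s$ be a sequence of $m$ distinct elements of $A$. Put
$Z:=\acl(s)$ and $Y:=D(Z)$. We claim that
\[
Z=\bigcup\{\acl(u):u\in\seq(Y)\}.
\]
The sequence $J(Z)$ belongs to $\seq(Y)$, and the finite set $Z$ is definable
from it. So $Z\subseteq\acl(J(Z))$. Conversely, each $u\in\seq(Y)$ is definable
from $Z$, hence from $s$. So $\acl(u)\subseteq\acl(s)=Z$.

By the claim, $Z$ is definable from the set $Y$, and therefore so is each
element of $Y$. By Lemma 3(c), $Y$ is rigid. Also, $Z$ is definable from any
enumeration of $Y$, so $m\leq|Z|\leq\beta(|Y|)$. Thus $|Y|$ tends to infinity
with $m$.\eop

{\bf Lemma 8:} Suppose that there are arbitrarily large rigid closed sets, and
that for some constant $c$ we have $k(t)\leq c\,n(t)\log n(t)$ for all $t$. Then
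the set of sizes of closed sets is not lacunary.

{\em Proof:} Suppose it is lacunary, with bound $r$. Let $Y$ be a rigid closed
set of large size $N$. For $s\in\seq(Y)$, let $\nu(s)$ be the number of
$s'\in\seq(Y)$ with $s'\equiv s$.

We construct sequences $s_i\in Y^i$, beginning with the empty sequence $s_0$.
Write $n_i:=n(s_i)$ and $k_i:=k(s_i)$. If $n_i<N$, consider all $(s',z)$ such
that
\[
s'\in Y^i,\qquad s'\equiv s_i,\qquad z\in Y\setminus D(s').
\]
There are $\nu(s_i)(N-n_i)$ of them, and by Lemma 2 they have at most $k_i$
types. Let $s_{i+1}$ be one of them whose type occurs most often. Then
\[
n_{i+1}>n_i\qquad\text{and}\qquad\nu(s_{i+1})\geq\nu(s_i)\,\frac{N-n_i}{k_i}.
\]
The construction ends at some $s_m$ with $D(s_m)=Y$. Since $Y$ is rigid,
Lemma 3(a) gives $\nu(s_m)=1$. As $\nu(s_0)=1$, we conclude that
\begin{equation}
\prod_{i<m}\frac{N-n_i}{k_i}\leq1 .
\end{equation}

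Put $M:=2r+1$ and $\rho:=2c\log N$, so that $k_i\leq\rho n_i/2$. We may assume
that $N\geq2\beta(M)$ and $2\leq\rho\leq N$. Then $m>M$, and each of the first
$M$ factors in (1) is at least $N/(2\beta(M))$. The numbers $n_i$ are distinct
sizes of closed sets, so the remaining factors can be estimated as follows.
\begin{enumerate}
\item[(i)] If $n_i\leq N/\rho$, the factor is at least $1$.
\item[(ii)] If $N/\rho<n_i\leq N/2$, the factor is at least $1/\rho$. There are
at most $r\lceil\log_2\rho\rceil$ such factors.
\item[(iii)] If $N/2<n_i<N$, the factor is at least $N^{-2}$. There are at most
$r$ such factors.
\end{enumerate}
So the product in (1) is at least
\[
\Big(\frac{N}{2\beta(M)}\Big)^{2r+1}\rho^{-r\lceil\log_2\rho\rceil}\,N^{-2r}
\;\geq\;N\exp\big(-O((\log\log N)^2)\big).
\]
This exceeds $1$ for large $N$, a contradiction.\eop

It remains to show that a polynomial equation makes the sizes lacunary.

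{\bf Lemma 9:} Let $p_1,\ldots,p_l$ be distinct primes and
$0\neq F\in\mathbb Z[x,y,z_1,\ldots,z_l]$. Call a pair $(n,k)$ of natural
numbers a {\em solution} if
\[
k\geq n\qquad\text{and}\qquad F(n,n^\star,p_1^k,\ldots,p_l^k)=0 .
\]
Then there is a constant $c$ such that $k\leq c\,n\log n$ for all solutions with
$n$ sufficiently large. Moreover, the numbers $n$ which occur in solutions form
a lacunary set.

{\em Proof:} All constants depend only on $F$ and the primes, and $n$ is always
sufficiently large. For positive reals, $X\sim X'$ means
$|\log(X/X')|=O(\log n)$.

The equation has the form
\begin{equation}
\sum_{(j,b)\in I}c_{j,b}(n)\,T_{j,b}=0,\qquad T_{j,b}:=(n^\star)^j\,b^k .
\end{equation}
Here $I$ is a finite non-empty set of pairs of integers $j\geq0$, $b\geq1$, and
the $c_{j,b}\in\mathbb Z[x]$ are non-zero. Thus $|c_{j,b}(n)|\sim1$.

Consider a solution. Then $I$ has at least two elements, and the two largest of
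the numbers $T_{j,b}$ satisfy $T_{j_0,b_0}\sim T_{j_1,b_1}$. If $j_0=j_1$, then
$(b_0/b_1)^k\sim1$, which is impossible since $b_0\neq b_1$ and $k\geq n$. So we
may assume that $d:=j_1-j_0>0$. Put
\[
\gamma:=(b_0/b_1)^{1/d},\qquad w:=n^\star/\gamma^k .
\]
Then $w\sim1$. Hence $\gamma>1$ and $k\log\gamma=\log n^\star+O(\log n)$. There
are only finitely many possible $\gamma$, so $k$ lies between two positive
constant multiples of $n\log n$. This proves the first assertion.

For $(j,b)\in I$ we have
\[
T_{j,b}/T_{j_0,b_0}=w^{j-j_0}\,\theta_{j,b}^{\,k},\qquad
\theta_{j,b}:=\gamma^{j-j_0}\,b/b_0 .
\]
The left side is at most $n^{O(1)}$, so $\theta_{j,b}\leq1$. Equality holds for
$(j_0,b_0)$ and $(j_1,b_1)$, and for each $j$ it holds for at most one $b$. Let
$j_*$ be the least $j$ for which it holds, and put
\[
\Phi(x,W):=\sum_{\theta_{j,b}=1}c_{j,b}(x)\,W^{j-j_*}\in\mathbb Z[x,W].
\]
As a polynomial in $W$, $\Phi$ has some degree $m\geq1$. Its leading and
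constant coefficients do not vanish at large values of $x$. Divide (2) by
$T_{j_0,b_0}w^{j_*-j_0}$ and estimate the terms with $\theta_{j,b}<1$. Since $k$
has order $n\log n$, we get a constant $0<\delta\leq\frac12$ such that
\begin{equation}
|\Phi(n,w)|\leq n^{-\delta n}.
\end{equation}

Sort the solutions into finitely many classes according to $(j_0,b_0,j_1,b_1)$
and the residue of $k$ modulo $d$. Within a class, $\gamma$ and $\Phi$ are
fixed.

{\bf Fact:} There are constants $0<\varepsilon\leq1$ and $h_0$ such that, if
$(n,k)$ and $(n+h,k')$ are in the same class and $0<h\leq\varepsilon n$, then
$h\leq h_0$.

To see this, let $0<h\leq n$ and put
\[
Q:=(n+1)\cdots(n+h),\qquad\lambda:=Q\,\gamma^{k-k'},\qquad
w':=(n+h)^\star/\gamma^{k'}.
\]
Since $d$ divides $k-k'$, the number $\lambda$ is rational. The estimate for
$n^\star$ in section 0 gives $(n+h)^\star=Q\,n^\star(1+O(1/n!))$, and so
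\[
w'=\lambda w\,(1+O(1/n!)).
\]
As $w\sim1$ and $w'\sim1$, we get $\lambda\sim1$. Hence $|k-k'|=O(h\log n)$, and
the denominator of $\lambda$ is at most $n^{O(h)}$. From (3) for the second
solution and $n!\geq n^{n/2}$ we also get
\begin{equation}
|\Phi(n+h,\lambda w)|\leq n^{O(1)-\delta n}.
\end{equation}

Let $R(L)\in\mathbb Z[L]$ be the resultant of $\Phi(n,W)$ and $\Phi(n+h,LW)$
with respect to $W$. If $\Phi(n,W)$ has leading coefficient $v$ and roots
$\zeta_1,\ldots,\zeta_m$, then
\[
R(L)=v^m\prod_{i=1}^m\Phi(n+h,L\zeta_i).
\]
So $R$ has degree at most $m^2$, and $R(0)=v^m\Phi(n+h,0)^m$ is a non-zero
integer of absolute value at most $n^{O(1)}$.

A resultant lies in the ideal generated by its two arguments. Thus
\[
R(L)=U\cdot\Phi(n,W)+V\cdot\Phi(n+h,LW),
\]
where $U$ and $V$ are integer polynomials in $n,h,L,W$ which depend only on
$\Phi$. Substituting $L=\lambda$ and $W=w$, and using (3) and (4), we obtain
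$|R(\lambda)|\leq n^{O(1)-\delta n}$. If $R(\lambda)\neq0$, then the bound on
the denominator of $\lambda$ gives $|R(\lambda)|\geq n^{-O(h)}$. For a
sufficiently small $\varepsilon$, these estimates are incompatible when
$h\leq\varepsilon n$. So in this case $R(\lambda)=0$. The numerator of $\lambda$
in lowest terms then divides $R(0)$, and is at most $n^{O(1)}$.

On the other hand, this numerator is a multiple of the largest divisor of $Q$
which is prime to $b_0b_1$. The exponent of a prime $p$ in $Q$ is at most
\[
\sum_{i\geq1,\ p^i\leq2n}\Big(\frac h{p^i}+1\Big)\leq h+\log_p(2n).
\]
So the numerator is at least
\[
n^h\prod_{p\mid b_0b_1}(2n\,p^h)^{-1}\geq n^{h/2-O(1)} .
\]
Hence $h=O(1)$, which proves the Fact.

By the Fact, for large $H$ each class contributes at most $h_0+1$ values of $n$
to the interval $[H,(1+\varepsilon)H]$. A bounded number of such intervals cover
$[H,2H]$. This proves the second assertion.\eop

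{\bf Theorem 4:} (ZF) Let $A$ be infinite, let $\Pow(A)\preccurlyeq\Pow(B)$, and
let $\Pow(B)$ be Dedekind finite. Suppose that $\fin(A)\preccurlyeq\seq(A)$,
which holds for example if $A$ can be linearly ordered. Then $A$, $\Seq(A)$ and
the sets $p^B$, for all primes $p$, are algebraically independent.

{\em Proof:} Suppose that two distinct polynomials $f$ and $g$ take equinumerous
values at $A,\Seq(A),p_1^B,\ldots,p_l^B$. Let $\pi$ consist of $A$, $B$, the
bijection, and the two injections given by the hypotheses. By Lemma 1, every
pair $(n(t),k_B(t))$ is a solution in the sense of Lemma 9 for $F:=f-g$.

By the Remark we may assume that all $n(t)$ are large. Lemma 9 then shows that
\[
k(t)\leq k_B(t)\leq c\,n(t)\log n(t)\qquad\text{for all }t,
\]
and that the sizes of the closed sets form a lacunary set. This contradicts
Lemmas 7 and 8.\eop

When $\Seq(A)$ and the exponentials stand on opposite sides of an equation, the
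finiteness and coding hypotheses follow from the equation itself.

{\bf Theorem 5:} (ZF) Let $A$ be infinite, $\Pow(A)\preccurlyeq\Pow(B)$ and
$a_1,\ldots,a_l\geq2$. Let $f\in\omega[x,y]$, and let
$g\in\omega[x,z_1,\ldots,z_l]$ be a polynomial in which some $z_i$ occurs. Then
\[
f(A,\Seq(A))\not\approx g(A,a_1^B,\ldots,a_l^B).
\]
{\em Proof:} Suppose there is a bijection. As some $z_i$ occurs in $g$,
\[
\Pow(A)\preccurlyeq\Pow(B)\preccurlyeq g(A,a_1^B,\ldots,a_l^B)
\approx f(A,\Seq(A)).
\]
By Corollary 1, $\Pow(B)$ is Dedekind finite and $\fin(A)\preccurlyeq\seq(A)$.

Using $(ab)^B\approx a^B\times b^B$, rewrite $g(A,a_1^B,\ldots,a_l^B)$ as a
polynomial in $A$ and the sets $p^B$ with $p$ prime. The coefficients are
natural numbers, so nothing cancels, and some $p^B$ still occurs. The resulting
polynomial is therefore different from $f$. This contradicts Theorem 4.\eop

We leave two questions open. The first is whether the hypothesis
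$\fin(A)\preccurlyeq\seq(A)$ can be dropped from Theorem 4; Theorems 3 and 5
remove it for a single base and for equations of the form just treated. The
second is whether $\Pow(A)\preccurlyeq\Seq(A)\preccurlyeq2\times\Pow(A)$ for an
infinite set $A$ is consistent with ZF.

\bigskip
{\bf References}
\begin{description}
\item[{[Go]}] F.\,Q. Gouv\^ea, $p$-adic Numbers: An Introduction, 2nd ed.,
Springer-Verlag, Berlin, 1997
\item[{[Ha]}] L. Halbeisen, A number-theoretic conjecture and its implication
for set theory, Acta Math. Univ. Comenianae 74, 2005, pp.\,243--254
\item[{[HS1]}] L. Halbeisen and S. Shelah, Consequences of arithmetic for set
theory, J. Symbolic Logic 59, 1994, pp.\,30--40
\item[{[HS2]}] L. Halbeisen and S. Shelah, Relations between some cardinals in
the absence of the axiom of choice, Bull. Symbolic Logic 7, 2001,
pp.\,237--261
\item[{[Je1]}] Th. Jech, Set Theory, 3rd ed., Springer-Verlag, Berlin, 2003
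\item[{[Je2]}] Th. Jech, The Axiom of Choice, North-Holland, Amsterdam, 1973
\item[{[MS]}] J. Myhill and D. Scott, Ordinal definability, Proc. Sympos. Pure
Math. 13, Part I, 1971, pp.\,271--278
\item[{[OR]}] A. O'Desky and D.\,H. Richman, Derangements and the $p$-adic
incomplete gamma function, arXiv:2012.04615
\item[{[Ro]}] D.\,J.\,S. Robinson, A Course in the Theory of Groups, 2nd ed.,
Springer-Verlag, New York, 1996
\item[{[Tr]}] J.\,K. Truss, The axiom of choice and model-theoretic structures,
arXiv:1908.11731
\item[{[WT]}] A.\,C. Walczak-Typke, The first-order structure of weakly
Dedekind-finite sets, J. Symbolic Logic 70, 2005, pp.\,1161--1170
\end{description}

\end{document}
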